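# Variational and Two-Loop Study of the Nishimori Multicritical Point in Four and $6-\epsilon$ Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\pm J$ Ising model on the Nishimori line, where $w=\tanh^2(J/kT)=(2p-1)^2$. The spin correlation is written exactly as a variational problem in bond percolation at density $w$. Using trial functions built from paths that may step backwards, we prove that the $4d$ multicritical point satisfies $w_c<1/4$. Ferromagnetism therefore survives with 25% antiferromagnetic bonds, against a series estimate of 29%. By perturbative renormalization we also extend the crossover exponent to two loops in $d=6-\epsilon$, finding $\phi=1-\epsilon/2+217\epsilon^2/36$. We do not obtain better numerical exponents in $d=2$ or $4$.

---

Few critical points with strong quenched disorder are under analytic control. The Nishimori point of the random-bond Ising model is a natural test case, because gauge symmetry gives exact identities on a line passing through it [1]. It is also the threshold for inferring spins from noisy measurements of their products.

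Singh and Adler [2] studied this point by high temperature series. They found exponents close to those of percolation in $d=2$, and $w_c=0.176\pm0.001$ with clearly different exponents in $d=4$. Later numerical work excluded the percolation class in $d=2$ as well [3]. Near six dimensions, Le Doussal and Harris obtained both relevant eigenvalues to first order in $\epsilon$ [4]. The exponents $\eta$ and $\nu$ along the Nishimori line are known to second order [5], but we know of no second-order result for the crossover exponent.

Much less has been proved. Order at weak disorder follows from a Peierls argument [6], or for $d\ge3$ from averages over random paths [7]. There is no order when $w$ is below the bond percolation threshold [8]. We know of no published explicit bound of useful size on the ordered side in $d=4$. Combining the method of Ref. [7] with the oriented paths of Cox and Durrett [9] gives $w_c\le0.310$.

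Here we prove $w_c<1/4$, by a calculation that can be checked by hand. We then derive the two-loop crossover exponent. The first result is a theorem, while the second has the usual status of a replica $\epsilon$ expansion.

We take

$$\mathcal H=-J\sum_{\langle ij\rangle}\tau_{ij}S_iS_j ,$$

where the independent signs $\tau_{ij}$ are $+1$ with probability $p$. On the Nishimori line $v\equiv\tanh(J/kT)=2p-1$, and $w=v^2$. Thermal and disorder averages are written $\langle\cdot\rangle$ and $[\,\cdot\,]$.

Let $M$ be the limit of $[\langle S_0\rangle]$ over growing boxes with plus boundary conditions, and put $w_c=\inf\{w:M>0\}$. Let $\chi=\sum_x[\langle S_0S_x\rangle^2]$ in the infinite-volume limit with free boundaries.

**Theorem.** *On $\mathbb Z^4$, for every $w\ge1/4$, one has $M\ge1/2500$ and $\chi=\infty$. Moreover $w_c<1/4$. Equivalently, $p_c<3/4$ and $kT_c/J>2/\ln3$.*

The proof has four steps.

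**S1: Variational formula.** On a finite graph let $C=\langle S_xS_y\rangle$. For a set $E$ of bonds write $\tau_E=\prod_{e\in E}\tau_e$. Let $V$ be the span of the $\tau_E$ for which the vertices of odd degree in $E$ are exactly $x$ and $y$. Then

$$[C]=[C^2]=\max_{f\in V}\frac{[f]^2}{[f^2]} .\tag{1}$$

To see this, let $\tau^s_{ij}=\tau_{ij}s_is_j$ be a gauge transform. Expanding in monomials shows that $V$ consists of the functions with $f(\tau^s)=s_xs_yf(\tau)$. In particular $C\in V$.

The probability of $\tau^s$ is proportional to $\prod(1+v\tau_{ij}s_is_j)$, which is the Gibbs weight of $s$ in the couplings $\tau$. Averaging over each gauge orbit therefore gives $[f]=[fC]$ for all $f\in V$. The Cauchy–Schwarz inequality yields (1), with the maximum at $f=C$. Plus boundary conditions are included by merging the exterior into one vertex $y$.

Now let $\omega_E$ indicate that all bonds of $E$ are open in percolation at density $w$. Since $[\tau_E\tau_{E'}]=v^{|E\triangle E'|}$, the substitution $\tau_E\mapsto\omega_E/v^{|E|}$ preserves all first and second moments. Thus (1) also holds with percolation averages and with $V$ spanned by the $\omega_E$.

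Every such function vanishes unless $x$ and $y$ are connected. By Cauchy–Schwarz, $[C^2]$ is at most the connection probability. This recovers the bound of Ref. [8], and with it $w_c\ge1/7$ in $d=4$.

In the other direction, let $\gamma$ be a random path from $x$ to $y$ that repeats no bond. Following Ref. [7], take $f=\mathbf E_\gamma\,\tau_\gamma v^{-|\gamma|}$. Then $[f]=1$, and

$$[C^2]\ge1\big/\mathbf E\,w^{-|\gamma\cap\gamma'|},\tag{2}$$

where $|\gamma\cap\gamma'|$ counts the bonds shared by two independent paths.

**S2: The paths.** Call $x_1+x_2+x_3+x_4$ the level of a site. The bonds between two consecutive levels form a *layer*. Each layer is a diamond lattice: it is bipartite, has degree four, and has no cycle shorter than six.

Our path starts at the origin and crosses the layers in turn, independently. A crossing is one of the following:

- one of the 4 forward steps $e_i$, each with probability $23/128$;
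- one of the 36 sequences $e_i,-e_k,e_l$ with $i\ne k\ne l$, each with probability $1/128$.

No bond is repeated. Relaxing orientation to gain path entropy is an idea used by Kesten for percolation in high dimensions [9].

Set $w=1/4$. Let $Z_L=\mathbf E\,4^{N_L}$, where $N_L$ is the number of bonds shared by two independent paths in the first $L$ layers. We shall show that $Z_L\le2500$ for all $L$.

Between layers, the offset $u$ of the two paths performs a random walk on the fcc lattice $\{u\in\mathbb Z^4:\sum u_i=0\}$. Call its transition kernel $P$, and put $G=\sum_{n\ge0}P^n$.

Let $\Delta(u,u')$ be the expectation of $4^N-1$ over pairs of crossings that take offset $u$ to offset $u'$, where $N$ is the number of bonds they share. Then $Z_L=((P+\Delta)^L1)(0)$. Since $\Delta\ge0$ and $P1=1$,

$$Z_L\le\sum_{k\ge0}\big((G\Delta)^k1\big)(0).\tag{3}$$

**S3: Reduction to a $3\times3$ matrix.** Two crossings that share a bond have a connected union with at most five bonds, so the union is a tree. Let $i$ be the distance in this tree between their starting points, and $j$ the distance between their end points. Both lie in $\{0,2,4\}$.

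Let $m_{ij}$ be the sum of probability times $(4^N-1)$ over ordered pairs of type $(i,j)$, counted modulo translations. There are three cases:

- Two equal single steps have type $(0,0)$.
- A single step lying on the first, second or third bond of a three-step crossing has type $(0,2)$, $(2,2)$ or $(2,0)$, respectively.
- Pairs of three-step crossings are counted in Table I.

The weights for $N=1,2,3$ are $3,15,63$. In units of $2^{-14}$ we get

$$
\begin{aligned}
m_{00}&=4\cdot23^2\cdot3+36\cdot63=8616,\\
m_{02}=m_{20}&=2\cdot36\cdot23\cdot3+36\cdot2\cdot15=6048,\\
m_{22}&=2\cdot36\cdot23\cdot3+36\cdot22\cdot3=7344,\\
m_{04}=m_{40}&=36\cdot6\cdot3=648,\\
m_{24}=m_{42}&=36\,(3\cdot15+12\cdot3)=2916,\\
m_{44}&=0 .
\end{aligned}\tag{4}
$$

Let $U_j$ be the law of the displacement of a uniform non-backtracking walk of $j$ steps in a layer. For any function $h$ of the offset that is invariant under coordinate permutations, we claim that

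$$\Delta h=\sum_{i,j}U_i\,m_{ij}\,(U_j,h),\tag{5}$$

where $(\cdot,\cdot)$ is the usual scalar product.

Within each type, the tree path joining the end points is uniform among non-backtracking walks of its length. Indeed, the number of ways to complete it to a pair of given shape does not depend on the walk, because the layer is regular and has no short cycles. The same holds for the tree path joining the starting points.

If $i=0$ or $2$, the possible initial offsets form a single permutation orbit. The contribution of type $(i,j)$ is then $U_i$ times its total mass, which is $m_{ij}(U_j,h)$. If $i=4$, then $j\le2$, so $h$ is constant on the possible final offsets, and the initial offset has law $U_4$. This proves (5).

The kernel $G$ preserves permutation invariance. With $\Gamma_{ij}=(U_i,GU_j)$ and $\mathbf 1=(1,1,1)$, Eq. (3) becomes

$$Z_L\le\sum_{k\ge0}\big((\Gamma m)^k\mathbf 1\big)_0 .\tag{6}$$

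**S4: Green functions.** Put $A=\sum_{i=1}^4e^{\mathrm ik_i}$, $s=|A|^2$ and $y=s/16$. A bar denotes the average over $k\in[0,2\pi]^4$.

The Fourier sums over non-backtracking walks of two, three and four steps are $s-4$, $A(s-7)$ and $s^2-10s+12$. Hence

$$\hat U_0=1,\qquad \hat U_2=\frac{s-4}{12},\qquad \hat U_4=\frac{s^2-10s+12}{108}.$$

One crossing has transform $A(16+s)/128$, so $\hat P=y(1+y)^2/4$. Partial fractions give

$$\hat G=\frac1{2(1-y)}+Q(y)+r(y),$$

$$Q=\frac12-\frac y4+\frac{y^2}{16},\qquad r=\frac{y^3(1-y)}{16(4+3y+y^2)} .$$

The moments $\overline{s^n}$ are sums of squared multinomial coefficients. For $n=0,\dots,6$ they are

$$1,\ 4,\ 28,\ 256,\ 2716,\ 31504,\ 387136 .$$

Since $1-y=\frac34(1-\hat U_2)$, Watson's fcc integral [10] gives

$$W\equiv\overline{(1-y)^{-1}}=\tfrac43\times1.344661\ldots<1.7929 .$$

We also have

$$\frac{\hat U_2-1}{1-y}=-\frac43,\qquad \frac{\hat U_4-1}{1-y}=-\frac{256y+96}{108}.$$

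These relations give the two middle columns of Table II. Because $|\hat U_j|\le1$, the remainder $r$ changes any $\Gamma_{ij}$ by at most $\overline{y^3(1-y)}/64<0.00033$. The last column of the table follows.

Take $\psi=(1,\,0.3,\,0.21)$. Equation (4) and Table II give, componentwise,

$$m\psi\le(0.645,\ 0.541,\ 0.093),$$

$$\Gamma m\psi\le(0.9971,\ 0.2978,\ 0.2003)\le0.998\,\psi .$$

Both matrices are nonnegative and $\mathbf 1\le5\psi$. Thus (6) gives $Z_L\le5/0.002=2500$. The same bound on $\mathbf E\,w^{-N_L}$ holds for every $w\ge1/4$.

Stopping the paths when they first leave a box can only reduce their overlap. Equations (1) and (2) then give $M\ge1/2500$.

For the susceptibility, stop the paths after $L$ layers and split $f=\sum_xf_x$ by end point. Equation (1) and Cauchy–Schwarz give

$$\sum_{x\text{ at level }L}[\langle S_0S_x\rangle^2]\ \ge\ \frac{\big(\sum_x[f_x]\big)^2}{\sum_x[f_x^2]}\ \ge\ \frac1{2500}.$$

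Summing over $L$ gives $\chi=\infty$. Finally, $m$ depends continuously on $w$, so (6) still converges slightly below $1/4$. Hence $w_c<1/4$. ∎

We now turn to the exponents. On the Nishimori line the replica field theory [4] has fields $q_{ab}$ labelled by unordered pairs from $n$ indices, with $n\to1$. The pairs containing one distinguished index represent the magnetization, and the others represent spin-glass overlaps. Writing a single letter for a pair, the action density is

$$\tfrac12(\nabla q_i)^2+\tfrac12R_{ij}q_iq_j+\tfrac g6\,d_{ijk}q_iq_jq_k .$$

Here $d_{ijk}=1$ if the three pairs form a triangle, and $d_{ijk}=0$ otherwise. Define

$$d_{ikl}d_{jkl}=T_2\delta_{ij},\qquad d_{ilm}d_{jmr}d_{krl}=T_3d_{ijk},$$

$$d_{ill'}d_{jmm'}d_{krr'}d_{lmr}d_{l'm'r'}=T_5d_{ijk}.$$

For a mass perturbation $R$ of definite symmetry, define

$$d_{ikl}R_{lm}d_{jkm}=tR_{ij},\qquad d_{ill'}d_{jmm'}R_{rr'}d_{lmr}d_{l'm'r'}=t'R_{ij}.$$

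Let $\lambda$ be the rescaled value of $g^2$. The known two-loop functions of a general cubic theory in minimal subtraction [11] give the following equations for $\eta$, the fixed point, and the eigenvalue $y_R$:

$$
\begin{aligned}
\eta&=\tfrac16T_2\lambda+\big(\tfrac19T_2T_3-\tfrac{11}{216}T_2^2\big)\lambda^2,\\
\epsilon&=3\eta-2T_3\lambda-\big(T_5+\tfrac32T_3^2-\tfrac7{12}T_2T_3\big)\lambda^2,\\
y_R&=2-\eta+t\lambda+\big(\tfrac12t'+\tfrac14t^2+\tfrac12tT_3-\tfrac7{24}tT_2\big)\lambda^2 .
\end{aligned}\tag{7}
$$

The last line is obtained by replacing one external vertex by $R$ in each three-point diagram.

Counting triangles gives $T_2=2(n-2)$ and $T_3=n-2$. For $T_5$, take $i=(12)$ and $j=(23)$, completed to triangles by $(1x),(2x)$ and by $(2z),(3z)$. There are $n-2$ allowed labellings in which $(1x)$ meets $(2z)$ at a vertex, and $2(n-3)$ in which it meets $(3z)$. Each occurs in two orders, so $T_5=6n-16$. At $n=1$,

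$$\eta=-\tfrac13\lambda+\tfrac1{54}\lambda^2,\qquad \lambda=\epsilon-\tfrac{175}{18}\epsilon^2 .$$

For a diagonal $R$ with entries $\rho_{ab}$, the same counting gives

$$t\rho_{ab}=\sum_x(\rho_{ax}+\rho_{bx}),\qquad t'\rho_{ab}=2(n-2)\rho_{ab}+2\sum_{x\ne z}\rho_{xz}.$$

The indices $x,z$ avoid $a,b$, and the last sum is over ordered pairs.

Motion along the Nishimori line has constant $\rho$. At $n=1$ this gives $(t,t')=(-2,2)$, and

$$\eta=-\tfrac13\epsilon+\tfrac{88}{27}\epsilon^2,\qquad y_1=\frac1\nu=2-\tfrac53\epsilon+\tfrac{973}{54}\epsilon^2 .$$

Both agree with Ref. [5], which checks the calculation.

Leaving the line splits the magnetization mass from the overlap mass. This adds a component $\rho_{ab}=c_a+c_b$ with $\sum_ac_a=0$, for which $t=n-4$ and $t'=2(4-n)$. At $n=1$, Eq. (7) gives $y_2=2-\frac83\lambda+\frac{269}{54}\lambda^2$. Therefore

$$y_2=2-\tfrac83\epsilon+\tfrac{1669}{54}\epsilon^2+O(\epsilon^3),$$

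$$\phi=\frac{y_2}{y_1}=1-\tfrac12\epsilon+\tfrac{217}{36}\epsilon^2+O(\epsilon^3).\tag{8}$$

Here $\phi$ follows the convention of Ref. [2], in which $v\,\partial\chi/\partial v$ diverges with exponent $\gamma+\phi$. The first-order eigenvalues are those of Ref. [4].

These results bear on the relation to percolation raised by Singh and Adler. Equation (1) gives an exact relation, in which their expansion variable $w$ is the bond density. The connection probability is obtained by maximizing the same ratio over *all* functions supported on the connection event. The Nishimori correlation is the maximum over the smaller space $V$. The two coincide on trees, so their difference comes entirely from loops. Equation (8) measures one consequence near six dimensions, since the thermal crossover exponent at the percolation point is exactly one [12].

Finally, we state the limits of these results. The rigorous $4d$ interval $1/7\le w_c<1/4$ contains the series value $0.176$, but is much wider than its error bar. The second-order coefficients above are too large to give useful numbers at $\epsilon=2$. Our path construction does not apply in $d=2$ or $3$, where the offset walk is recurrent. A more precise determination of $\gamma$ and $\nu$ in four dimensions remains open.

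**References**

[1] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981).

[2] R. R. P. Singh and J. Adler, Phys. Rev. B **54**, 364 (1996).

[3] A. Honecker, M. Picco and P. Pujol, cond-mat/0010143; F. Merz and J. T. Chalker, cond-mat/0106023; M. Hasenbusch *et al.*, arXiv:0803.0444; Z.-Q. Wan, X.-D. Dai and G.-Y. Zhu, arXiv:2511.02907.

[4] P. Le Doussal and A. B. Harris, Phys. Rev. Lett. **61**, 625 (1988); Phys. Rev. B **40**, 9249 (1989).

[5] X. Sun, Z.-Q. Wan, S.-K. Jian and H. Yao, arXiv:2610.36041, and references therein.

[6] T. Horiguchi and T. Morita, J. Phys. A **15**, L75 (1982).

[7] E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, arXiv:1706.08561; C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022). Both use the paths of I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998).

[8] E. Abbe and E. Boix, arXiv:1806.03227; Y. Polyanskiy and Y. Wu, arXiv:1806.04195.

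[9] J. T. Cox and R. Durrett, Math. Proc. Camb. Phil. Soc. **93**, 151 (1983); H. Kesten, in *Disorder in Physical Systems* (Oxford, 1990).

[10] G. N. Watson, Quart. J. Math. **10**, 266 (1939).

[11] O. F. de Alcantara Bonfim, J. E. Kirkham and A. J. McKane, J. Phys. A **13**, L247 (1980); B. Grinstein, A. Stergiou, D. Stone and M. Zhong, Phys. Rev. D **92**, 045013 (2015).

[12] D. J. Wallace and A. P. Young, Phys. Rev. B **17**, 2384 (1978); A. Coniglio, Phys. Rev. Lett. **46**, 250 (1981).

**TABLE I.** Three-step crossings that share bonds with a given crossing $x_0x_1x_2x_3$. As a check, each bond lies in 27 three-step crossings, and the numbers weighted by $N$ sum to $3\times27$.

| Shared part | $N$ | Use in the other crossing | Type $(i,j)$ | Number |
|---|---|---|---|---|
| $x_0x_1x_2x_3$ | 3 | identical | (0,0) | 1 |
| $x_0x_1x_2$ | 2 | same direction; reversed | (0,2); (2,4) | 2; 3 |
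| $x_1x_2x_3$ | 2 | same direction; reversed | (2,0); (4,2) | 2; 3 |
| $x_0x_1$ | 1 | first; second; third bond | (0,4); (2,4); (2,2) | 6; 6; 9 |
| $x_1x_2$ | 1 | first; second; third bond | (2,4); (2,2); (4,2) | 6; 4; 6 |
| $x_2x_3$ | 1 | first; second; third bond | (2,2); (4,2); (4,0) | 9; 6; 6 |

**TABLE II.** The symmetric matrix $\Gamma$. The third column is rounded to six decimals.

| $ij$ | $\overline{\hat U_i\hat U_j/(1-y)}$ | $\overline{\hat U_i\hat U_jQ}$ | Upper bound on $\Gamma_{ij}$ |
|---|---|---|---|
| 00 | $W$ | $0.444336$ | $1.3412$ |
| 02 | $W-4/3$ | $-0.012695$ | $0.2175$ |
| 22 | $W-4/3$ | $0.033142$ | $0.2633$ |
| 04 | $W-40/27$ | $-0.002360$ | $0.1537$ |
| 24 | $W-40/27$ | $0.005511$ | $0.1616$ |
| 44 | $W-368/243$ | $0.007836$ | $0.1475$ |
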